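\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Fractional Gelfand-Liouville: a short proof]{A short proof of the non-existence of finite Morse index solutions to a non-local Gelfand-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s\in(0,1)$ and $n>2s$. Hyder and Yang showed that the equation
\[
\fl u=e^u\quad\text{in}\quad\Rn
\]
has no finite Morse index solution when its explicit singular solution is unstable. We give an elementary proof, which uses one test function in the stability inequality, one in the equation, and Jensen's inequality. It applies to all distributional solutions, so the regularity hypotheses of the original theorem can be dropped.
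\end{abstract}

\maketitle

\section{Introduction}

We consider the non-local Gelfand-Liouville equation
\begin{equation}\label{eq}
\fl u=e^u\quad\text{in}\quad\Rn,
\end{equation}
where $s\in(0,1)$, $n>2s$, and
\begin{equation}\label{def}
\fl f(x)=c_{n,s}\,\mathrm{P.V.}\int_{\Rn}\frac{f(x)-f(y)}{|x-y|^{n+2s}}\,dy,\qquad
c_{n,s}=\frac{2^{2s}\,\Gamma(\frac{n+2s}{2})}{\pi^{n/2}\,|\Gamma(-s)|}.
\end{equation}
Write $L_s(\Rn)$ for the space of functions $u$ with $(1+|x|)^{-n-2s}u\in L^1(\Rn)$. By a \emph{solution} of \eqref{eq} we mean a function $u\in L_s(\Rn)$ such that $e^u\in L^1_{\mathrm{loc}}(\Rn)$ and
\begin{equation}\label{weak}
\int_{\Rn}u\,\fl\vp\,dx=\int_{\Rn}e^u\vp\,dx\quad\text{for all }\vp\in C_c^\infty(\Rn).
\end{equation}
It is \emph{stable} in an open set $\Omega$ if, for all $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{stable}
\int_{\Rn}e^u\psi^2dx\leq\frac{c_{n,s}}{2}\int_{\Rn}\int_{\Rn}\frac{(\psi(x)-\psi(y))^2}{|x-y|^{n+2s}}\,dx\,dy=\int_{\Rn}\psi\,\fl\psi\,dx.
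\end{equation}
As in \cite{HY}, a \emph{finite Morse index solution} is one that is stable in the complement of some compact set.

For $s=1$, Farina \cite{F} excluded stable solutions in dimensions $2\le n\leq9$, and Dancer-Farina \cite{DF} excluded finite Morse index solutions in dimensions $3\leq n\leq9$. For $s\in(0,1)$, Duong-Nguyen \cite{DN} excluded regular stable solutions when $n<10s$. These works rely on Moser's iteration.

The sharp range of dimensions is determined by the two constants
\[
\lambda_{n,s}=2^{2s}\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}{2})},\qquad
\Lambda_{n,s}=2^{2s}\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})}.
\]
Indeed, $u_{n,s}=\log(\lambda_{n,s}|x|^{-2s})$ solves \eqref{eq}, see \cite{R}, and $\Lambda_{n,s}$ is the best constant in the fractional Hardy inequality \cite{H,Y}. Hence $u_{n,s}$ is unstable exactly when
\begin{equation}\label{cond}
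\lambda_{n,s}>\Lambda_{n,s}.
\end{equation}
Our purpose is to give a short proof of the following result.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $n>2s$. If \eqref{cond} holds, then \eqref{eq} has no finite Morse index solution.
\end{theorem}

This is the main theorem of Hyder-Yang \cite[Theorem 1.2]{HY}, without their additional hypotheses $u\in W^{1,2}_{\mathrm{loc}}(\Rn)$ and $e^u\in L^2_{\mathrm{loc}}(\Rn)$. The example $u_{n,s}$ shows that \eqref{cond} cannot be weakened.

The proof in \cite{HY} combines the Caffarelli-Silvestre extension \cite{CS}, an integral representation of $u$, higher integrability of $e^u$ and a monotonicity formula, in order to blow $u$ down to a homogeneous solution. The same scheme was later applied to the H\'enon, higher order and Toda versions of \eqref{eq} in \cite{FHY,FWY,FY}. For recent work on the related question of interior regularity of stable solutions, see Xiao \cite{X} and Peng-Zou \cite{PZ}. None of these tools or results is used here.

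Our strategy is as follows. Stability with a truncation of $|x|^{-\frac{n-2s}{2}}$ bounds the integral of $|x|^{2s-n}e^u$ over $B_r\setminus B_1$ by $\Lambda_{n,s}|\Sn|\log r+C$. Since $|x|^{2s-n}$ is a multiple of the fundamental solution, this same integral controls how much the mean of $u$ drops between the scales $1$ and $r$. By Jensen's inequality, the mean of $e^u$ at scale $r$ is then at least $c\,r^{-2s\Lambda_{n,s}/\lambda_{n,s}}$. But the first bound also shows that this mean is $O(r^{-2s}\log r)$, and so $\lambda_{n,s}\leq\Lambda_{n,s}$.

The ingredients have clear precedents. The truncated power is the test function applied to \emph{homogeneous} solutions in \cite[Theorem 4.1]{HY} and, for the Lane-Emden equation, in \cite{DDW}. Our estimate of its energy is in the spirit of the ground state representation of \cite{FLS}. Comparing means of $u$ and of $e^u$ by Jensen's inequality is the closing step of \cite{DF}, and it also occurs in \cite[Lemma 3.2]{HY}; in both places it comes after Moser's iteration. The averaging kernel is a variant of the one used by Silvestre \cite[Section 2.2]{Si}. What we add is the observation that the sharp logarithmic bound, applied to $u$ itself, is already enough for the comparison of means.

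In Section 2 we construct the averaging kernel and prove the logarithmic bound. Theorem \ref{main} is deduced in Section 3.

\bigskip
\begin{center}
Notations:
\end{center}
\begin{itemize}
\item[$B_r$] \quad the open ball in $\Rn$ with center $0$ and radius $r$.
\item[$|\Sn|$] \quad the measure $2\pi^{n/2}/\Gamma(\frac n2)$ of the unit sphere.
\item[$a$] \quad the exponent $\frac{n-2s}{2}$.
\item[$\Phi$] \quad the function $|x|^{2s-n}=|x|^{-2a}$.
\item[$C,c$] \quad positive constants, which may depend on $n$, $s$ and $u$ but not on $r$ or $x$.
\end{itemize}

\section{Preliminary estimates}

The only result we quote is the Fourier transform of the Riesz kernels \cite[Chapter V, \S1]{St}: for $0<\beta<n$, with the convention $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, the transform of $|x|^{\beta-n}$ is $\gamma(\beta)|\xi|^{-\beta}$, where $\gamma(\beta)=2^\beta\pi^{n/2}\Gamma(\frac\beta2)/\Gamma(\frac{n-\beta}{2})$. The operator $\fl$ has symbol $|\xi|^{2s}$, and $\gamma(n-a)/\gamma(a)=\Lambda_{n,s}$. This gives the classical identities
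\begin{equation}\label{powers}
\fl|x|^{-a}=\Lambda_{n,s}|x|^{-a-2s},\qquad\fl\Phi=\kappa\,\delta_0,
\end{equation}
where
\begin{equation}\label{kappa}
\kappa:=\gamma(2s)=\frac{\lambda_{n,s}|\Sn|}{2s}.
\end{equation}
They hold in the sense of distributions, and pointwise for $x\neq0$.

We shall modify these two powers inside $B_1$. If $f\in C^\infty(\Rn)$ coincides with $|x|^{-\alpha}$ outside $B_1$, where $0<\alpha<n$, then $\fl f$ is bounded and continuous. Moreover, for $|x|\geq2$, \eqref{def} gives
\begin{equation}\label{tail}
\big|\fl f(x)-\fl|x|^{-\alpha}\big|\leq c_{n,s}\int_{B_1}\frac{\big|f(y)-|y|^{-\alpha}\big|}{|x-y|^{n+2s}}\,dy\leq\frac{C}{|x|^{n+2s}}.
\end{equation}

Fix a smooth, concave, nondecreasing function $F$ on $[0,\infty)$ which equals $t$ on $[0,1]$ and is constant on $[2,\infty)$. Then $G:=F(\Phi)$ is smooth and bounded on $\Rn$, and
\begin{equation}\label{G}
(1+|x|)^{2s-n}\leq G\leq\Phi\quad\text{in }\Rn,\qquad G=\Phi\quad\text{outside }B_1.
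\end{equation}
Put $K:=\kappa^{-1}\fl G$, and for $r>0$ let
\[
G_r(x):=r^{2s-n}G(x/r),\qquad K_r(x):=r^{-n}K(x/r).
\]
Thus $\fl G_r=\kappa K_r$, $0\leq G_r\leq\Phi$, and $G_r=\Phi$ outside $B_r$.

\begin{lemma}\label{kernel}
We have $0\leq K(x)\leq C(1+|x|)^{-n-2s}$ and $\int_{\Rn}K\,dx=1$.
\end{lemma}

\begin{proof}
By concavity, $G(x)-G(y)\geq F'(\Phi(x))\,(\Phi(x)-\Phi(y))$. Inserting this in \eqref{def}, as in \cite{CC}, we get $\fl G\geq F'(\Phi)\fl\Phi=0$ for $x\neq0$. The upper bound follows from \eqref{powers} and \eqref{tail}. Finally, take $\vp\in C_c^\infty(\Rn)$ with $\vp(0)=1$. By dominated convergence and \eqref{powers},
\[
\kappa\int_{\Rn}K\,dx=\lim_{r\to0}\kappa\int_{\Rn}K_r\,\vp\,dx=\lim_{r\to0}\int_{\Rn}G_r\,\fl\vp\,dx=\int_{\Rn}\Phi\,\fl\vp\,dx=\kappa.\qedhere
\]
\end{proof}

The next lemma is the only place where stability is used.

\begin{lemma}\label{log}
Let $u$ be a solution of \eqref{eq} which is stable in $\Rn\setminus\overline{B}_{1/4}$. Then
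\begin{equation}\label{logbound}
\int_{B_r}Ge^u\,dx\leq\Lambda_{n,s}|\Sn|\log r+C\quad\text{for all }r\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth function $0\leq\zeta\leq1$ with $\zeta=0$ in $B_{1/2}$ and $\zeta=1$ outside $B_1$, and set
\[
w:=\zeta|x|^{-a},\qquad g:=\fl w-\Lambda_{n,s}|x|^{-2s}w.
\]
By \eqref{powers} and \eqref{tail} we have $|g|\leq C(1+|x|)^{-n-2s}$, so that $A:=\int_{\Rn}|x|^{-a}|g|\,dx$ is finite. With $R=2r$, consider
\[
\psi(x):=w(x)-R^{-a}w(x/R)=|x|^{-a}\big(\zeta(x)-\zeta(x/R)\big).
\]
This function is smooth and supported in $\{\frac12\leq|x|\leq2r\}$. It satisfies $|\psi|\leq|x|^{-a}$ everywhere, and $\psi^2=\Phi=G$ in $B_r\setminus B_1$. By scaling,
\[
\fl\psi=\Lambda_{n,s}|x|^{-2s}\psi+g(x)-R^{-a-2s}g(x/R).
\]
Since $2a+2s=n$, we have $\int_{\Rn}|x|^{-a}R^{-a-2s}|g(x/R)|\,dx=A$. Therefore \eqref{stable} yields
\[
\int_{B_r\setminus B_1}Ge^u\,dx\leq\int_{\Rn}\psi\,\fl\psi\,dx\leq\Lambda_{n,s}\int_{B_{2r}\setminus B_{1/2}}\frac{dx}{|x|^n}+2A=\Lambda_{n,s}|\Sn|\log(4r)+2A.
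\]
As $G$ is bounded and $e^u\in L^1(B_1)$, this proves \eqref{logbound}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u$ is a finite Morse index solution. Replacing $u$ by the solution $u(\mu x)+2s\log\mu$ with $\mu$ large, we may assume that $u$ is stable in $\Rn\setminus\overline B_{1/4}$. Let $r\geq1$. By Lemma \ref{kernel}, $K_r\,dx$ is a probability measure, and $u\in L_s(\Rn)$ is integrable with respect to it. We estimate the mean of $e^u$ for this measure from both sides.

\smallskip
\emph{Lower bound.} The function $G-G_r$ is smooth, vanishes outside $B_r$, and does not exceed $G$. Using it in \eqref{weak} and applying Lemma \ref{log}, we obtain
\[
\kappa\int_{\Rn}u\,(K-K_r)\,dx=\int_{B_r}(G-G_r)e^u\,dx\leq\Lambda_{n,s}|\Sn|\log r+C.
\]
In view of \eqref{kappa}, this means that
\begin{equation}\label{mean}
\int_{\Rn}uK_r\,dx\geq-2s\frac{\Lambda_{n,s}}{\lambda_{n,s}}\log r-C.
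\end{equation}
Jensen's inequality then gives
\begin{equation}\label{lower}
\int_{\Rn}e^uK_r\,dx\geq c\,r^{-2s\Lambda_{n,s}/\lambda_{n,s}}.
\end{equation}

\smallskip
\emph{Upper bound.} By Lemma \ref{kernel} and \eqref{G},
\[
r^{2s}K_r(x)\leq\frac{Cr^{4s}}{(r+|x|)^{n+2s}}\leq C\min\Big\{1,\frac{r^{4s}}{|x|^{4s}}\Big\}\,G(x).
\]
The minimum equals $4s\int_1^\infty\chi_{B_{tr}}(x)\,t^{-1-4s}dt$. Hence, by Tonelli's theorem and Lemma \ref{log},
\begin{equation}\label{upper}
r^{2s}\int_{\Rn}e^uK_r\,dx\leq C\int_1^\infty\Big(\int_{B_{tr}}Ge^u\,dx\Big)\frac{dt}{t^{1+4s}}\leq C(1+\log r).
\end{equation}

\smallskip
Together, \eqref{lower} and \eqref{upper} say that
\[
r^{2s(1-\Lambda_{n,s}/\lambda_{n,s})}\leq C(1+\log r)\quad\text{for all }r\geq1.
\]
Under \eqref{cond} the exponent on the left is positive, and letting $r\to\infty$ gives a contradiction.
\end{proof}

\begin{remark}
The proof also covers the H\'enon equation $\fl u=|x|^be^u$ with $b>-2s$, where $V=|x|^be^u\in L^1_{\mathrm{loc}}(\Rn)$ replaces $e^u$ in \eqref{weak} and \eqref{stable}. The rescaling becomes $u(\mu x)+(2s+b)\log\mu$. The estimates \eqref{logbound}, \eqref{mean} and \eqref{upper} hold with $V$ in place of $e^u$, with the same proofs. Since $\int_{\Rn}K_r\log|x|\,dx-\log r$ is a finite constant, Jensen's inequality applied to $\log V=u+b\log|x|$ gives
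\[
r^{2s+b-2s\Lambda_{n,s}/\lambda_{n,s}}\leq C(1+\log r).
\]
So there is no finite Morse index solution when $(1+\frac{b}{2s})\lambda_{n,s}>\Lambda_{n,s}$. For $b>0$ this is the theorem of Fazly-Hu-Yang \cite[Theorem 1.1]{FHY}, again without its regularity hypotheses.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{CC} A. C\'ordoba, D. C\'ordoba, \emph{A pointwise estimate for fractionary derivatives with applications to partial differential equations}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 15316--15317.

\bibitem{DF} E. N. Dancer, A. Farina, \emph{On the classification of solutions of $-\Delta u=e^u$ on $\mathbb R^N$: stability outside a compact set and applications}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1333--1338.

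\bibitem{DDW} J. D\'avila, L. Dupaigne, J. Wei, \emph{On the fractional Lane-Emden equation}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6087--6104.

\bibitem{DN} A. T. Duong, V. H. Nguyen, \emph{A Liouville-type theorem for fractional elliptic equation with exponential nonlinearity}, Mediterr. J. Math.

\bibitem{F} A. Farina, \emph{Stable solutions of $-\Delta u=e^u$ on $\mathbb R^N$}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 63--66.

\bibitem{FHY} M. Fazly, Y. Hu, W. Yang, \emph{On stable and finite Morse index solutions of the nonlocal H\'enon-Gelfand-Liouville equation}, arXiv:2008.07374.

\bibitem{FWY} M. Fazly, J. Wei, W. Yang, \emph{Classification of finite Morse index solutions of higher-order Gelfand-Liouville equation}, arXiv:2006.06089.

\bibitem{FY} M. Fazly, W. Yang, \emph{On stable and finite Morse index solutions of the fractional Toda system}, arXiv:2007.00069.

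\bibitem{FLS} R. L. Frank, E. H. Lieb, R. Seiringer, \emph{Hardy-Lieb-Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

\bibitem{H} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem{HY} A. Hyder, W. Yang, \emph{Classification of stable solutions to a non-local Gelfand-Liouville equation}, Int. Math. Res. Not. IMRN (2022); arXiv:2003.03071. Statement numbers refer to the arXiv version.

\bibitem{PZ} Y. Peng, W. Zou, \emph{Sharp dimension bounds for singular sets of stable solutions to fractional semilinear equations}, arXiv:2612.14295.

\bibitem{R} X. Ros-Oton, \emph{Regularity for the fractional Gelfand problem up to dimension 7}, J. Math. Anal. Appl. \textbf{419} (2014), 10--19.

\bibitem{Si} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60} (2007), 67--112.

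\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{X} Y. Xiao, \emph{Universal H\"older estimates for stable solutions to semilinear equations of fractional order}, arXiv:2610.24727.

\bibitem{Y} D. Yafaev, \emph{Sharp constants in the Hardy-Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
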